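\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\na}{\operatorname{\mathsf{na}}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Qt}{\widetilde{Q}}

\begin{document}

\title[Tilting mutation via traces]{Tilting mutation of symmetric special biserial algebras via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

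\begin{abstract}
By a theorem of Aihara, tilting mutation of a symmetric special biserial algebra is described by mutation of its SB quiver and by flip of its Brauer graph.
We give a short and elementary proof.
The relations of a Brauer graph algebra are determined by one linear form on the path algebra, and this reduces the theorem to an identity of traces and a dimension count.
The argument treats all local shapes of the graph at once.
It also covers simultaneous mutation at any set of edges, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Tilting mutation replaces a direct summand of a tilting complex by means of an approximation \cite{AI}.
Over a symmetric algebra it can always be performed.
Applied to the algebra itself, it gives the two-term complexes of Okuyama and Rickard \cite{O,R2}, whose endomorphism algebras are derived equivalent to the original one \cite{R1}.
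For symmetric special biserial algebras the outcome obeys a simple rule: each end of an edge of the Brauer graph slides along the next edge.
The known proofs of this rule are much less simple than the rule, which suggests a problem.

\begin{problem}
Identify the mutated algebra directly, without going through the local shapes of the Brauer graph and without using the representation theory of special biserial or gentle algebras.
\end{problem}

We solve it by giving a new proof of the main theorem of Aihara's paper \cite[Theorem 1.3]{A}.

\begin{theorem}[Theorems \ref{thm:SB} and \ref{thm:flip}, Proposition \ref{prop:compare}]\label{thm:main}
Let $A$ be a symmetric special biserial algebra with SB quiver $(Q,\C)$ and Brauer graph $G$, and let $i$ be a vertex of $Q$.
Then the algebras below are isomorphic:
\begin{enumerate}[{\rm (1)}]
\item the tilting mutation $\mu_i^+(A)$;
\item the algebra of the mutated SB quiver $\mu_i^+(Q,\C)$;
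\item the algebra of the flipped Brauer graph $\mu_i^+(G)$.
\end{enumerate}
Moreover, $\mu_i^+(Q,\C)$ is the SB quiver of $\mu_i^+(G)$.
\end{theorem}

One correction is needed in (2).
The definition of $\mu_i^+(Q,\C)$ in \cite{A} assigns one local configuration to the wrong one of its three rules, and with that assignment the statement is false (Remark \ref{rem:correction} and Example \ref{ex:correction}).
We reassign this configuration.
The flip needs no correction.

Kauer \cite{K} and Antipov \cite{An2} obtained cases of the isomorphism between (1) and (3) by computing endomorphism algebras directly.
Aihara's proof starts from the fact that symmetric special biserial algebras are closed under derived equivalence.
It then finds the quiver from extensions between simple modules, and the cycles and multiplicities case by case.
The closure theorem is itself hard: \cite{A} quotes it from \cite{P}, and its proof was completed only in \cite{AZ} (see the survey \cite{Z}).
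Soto extended the flip to sets of edges.
Her proof uses trivial extensions and the surface model of gentle algebras when all multiplicities are $1$ \cite{So1}, and in addition coverings and skew group algebras when the multiplicities are invertible in the field \cite{So2}.
Opper and Zvonareva construct derived equivalences between Brauer graph algebras through $A_\infty$-categories \cite{OZ}, and Aoki and Zhang extend the flip to certain mutations of Brauer configuration algebras \cite{AoZ}.

Our starting point is that the ideal of relations of a Brauer graph algebra is the largest ideal of the path algebra killed by one explicit linear form.
We attach a chain map to each arrow of the flipped graph and show that the alternating trace of a product of these maps is the value of that form.
A dimension count then finishes the proof.
We never verify the relations of the new algebra, construct a homotopy, or decide which maps are irreducible.
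The argument occupies Section \ref{sec:proof} and uses only linear algebra.
It works without change for any set of edges, and so it also removes the assumption on the characteristic from Soto's theorem for Brauer graph algebras.

The ingredients have been used before.
Describing the endomorphism algebra of a tilting complex by explicit maps and a count of dimensions is a standard method, which goes back to \cite{R2}.
The Euler form formula for that count is Happel's \cite{H}, and the expression of the Cartan matrix through the incidence matrix of the graph is known from Antipov's work \cite{An1}.
The symmetrizing form of a Brauer graph algebra is well known, and for the transfer of such forms along tilting complexes see \cite[Theorem 4.7]{E}.
The quotient by the largest ideal in the kernel of a linear form is the syntactic algebra of \cite{Re}.
Our contribution is to let the trace do the work of the relations.

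Sections \ref{sec:SSB} and \ref{sec:SB} recall SB quivers, Okuyama--Rickard complexes and the mutation rules.
Section \ref{sec:graph} writes the flip as a single formula and matches it with those rules.
Section \ref{sec:proof} computes the endomorphism algebra; it relies only on Definitions \ref{def:OR}, \ref{def:graph}, \ref{def:flip} and \ref{def:BGA}.

\section{Symmetric special biserial algebras}\label{sec:SSB}

We first fix the objects to be compared.

\begin{notation}
The field $k$ is algebraically closed, and modules are finitely generated right modules.
Paths are composed from left to right and maps from right to left.
For a vertex $j$ of the quiver of an algebra $A$, we write $e_j$ for the trivial path and put $P_j=e_jA$.
Left multiplication identifies $e_jAe_l$ with $\Hom_A(P_l,P_j)$, and products with composites.
\end{notation}

\begin{definition}[\cite{A}]
An \emph{SB quiver} $(Q,\C)$ consists of a finite connected quiver $Q$ and a partition $\C$ of its arrows into oriented cycles.
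We require that $Q$ has an arrow and that at most two arrows start at each vertex.
A cycle may visit a vertex twice.
Each cycle has a positive integer \emph{multiplicity}, which exceeds $1$ if the cycle is a single loop.

Let $\na(\alpha)$ be the arrow that follows $\alpha$ in its cycle.
Let $c_\alpha$ be the path that starts with $\alpha$ and runs round this cycle as many times as the multiplicity indicates.
The algebra $A_{(Q,\C)}$ is the quotient of $kQ$ by the relations
\[
c_\alpha\alpha=0,\qquad
\alpha\beta=0\quad(\beta\neq\na(\alpha)),\qquad
c_\alpha=c_\beta\quad(\alpha,\beta\text{ with the same source}).
\]
\end{definition}

Apart from $k$ and $k[X]/(X^2)$, the basic indecomposable symmetric special biserial algebras are exactly the algebras $A_{(Q,\C)}$ \cite{Ro,An2,Sc}.
This explains the scope of the theorem but plays no part in our proofs.

\begin{definition}[\cite{O,R2}]\label{def:OR}
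Let $E$ be a set of vertices of the quiver of $A$, and put $e=\sum_{j\notin E}e_j$.
For $j\notin E$, let $T_j$ be $P_j$ in degree $0$.
For $j\in E$, let $T_j$ be a minimal projective presentation of $e_jA/e_jAeA$, in degrees $0$ and $1$.
The \emph{Okuyama--Rickard complex} is $T=\bigoplus_jT_j$, and $\mu_E^+(A)$ is its endomorphism algebra in the derived category, that is, its algebra of chain endomorphisms modulo homotopy.
We write $\mu_i^+$ when $E=\{i\}$.
\end{definition}

A bounded complex $T$ of projective modules is \emph{tilting} if $\Hom(T,T[s])=0$ for $s\neq0$ and $A$ lies in the thick subcategory generated by $T$.
In that case $\End(T)$ is derived equivalent to $A$ \cite{R1}.
This is the only result we quote, and it serves only to pass from isomorphisms to derived equivalences.

\section{Mutation of SB quivers}\label{sec:SB}

Here is the statement for quivers, which is \cite[Theorem 3.1]{A}.
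It is deduced in Section \ref{sec:graph}.

\begin{theorem}\label{thm:SB}
For every SB quiver $(Q,\C)$ and every vertex $i$ of $Q$, we have
$\mu_i^+(A_{(Q,\C)})\simeq A_{\mu_i^+(Q,\C)}$.
This algebra is derived equivalent to $A_{(Q,\C)}$.
\end{theorem}

We now recall the rules that define $\mu_i^+(Q,\C)$.
The quiver is \emph{multiplex} at $i$ if there are arrows $\alpha\colon i\to j$ and $\beta\colon j\to i$ with $j\neq i$, $\na(\alpha)\neq\beta$ and $\na(\beta)\neq\alpha$.
A \emph{passage} is a piece of a cycle of $\C$ of the form $l\to i\to j$ or $l\to i\to i\to j$, where $l,j\neq i$.

\subsection{Non-multiplex case}

\begin{definition}\label{def:QM}
If $Q$ is not multiplex at $i$, perform these steps for each passage, say from $l$ to $j$.
\begin{enumerate}
\item[(QM1)] Draw an arrow $l\to j$ to take the place of the passage in its cycle, provided that $l\neq j$ or that the passage is a whole cycle of multiplicity greater than $1$.
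\item[(QM2)] Erase the first arrow of the passage.
\item[(QM3)] Let $\alpha$ be the last arrow of the passage. Let $\beta$ be the arrow of $Q$ other than $\na(\alpha)$ that starts at $j$, if there is one.
\begin{enumerate}[(a)]
\item If $\beta$ ends at $j'\neq i$, erase $\alpha$ and replace $\beta$ in its cycle by $j\to i\to j'$.
\item If $\beta$ ends at $i$, restore it to its place in its cycle.
\item If there is no $\beta$, draw an arrow $j\to i$, which forms with $\alpha$ a new cycle of multiplicity $1$.
\end{enumerate}
In (a) and (c), a loop at $i$ on the old passage is inserted into the new one.
\end{enumerate}
\end{definition}

These are \cite[Definitions 3.2 and 3.3]{A}.
We have spelled out two points that are implicit there: the condition $\beta\neq\na(\alpha)$ in (b), and the position of the loop in (a).

\subsection{Multiplex case}

Let $\alpha\colon i\to j$ and $\beta\colon j\to i$ make $Q$ multiplex at $i$.
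Define $\alpha'\colon j'\to i$ and $\beta'\colon i\to l$ by $\na(\alpha')=\alpha$ and $\na(\beta)=\beta'$.

\begin{definition}\label{def:QM'}
If $j'=l$ and $\na(\beta')\neq\alpha'$, put $\mu_i^+(Q,\C)=(Q,\C)$.
Otherwise perform these steps.
\begin{enumerate}
\item[(QM1)$'$] Draw an arrow $j'\to j$ to take the place of $\alpha'\alpha$ in its cycle, provided that $j'\neq j$ or that this cycle has multiplicity greater than $1$.
\item[(QM2)$'$] Erase $\alpha'$ and $\alpha$.
\item[(QM3)$'$] If $Q$ has an arrow $l\to l'$ other than $\na(\beta')$, replace it in its cycle by $l\to i\to l'$. If not, add a new cycle $l\to i\to l$ of multiplicity $1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:correction}
In \cite[Definitions 3.5, 3.6 and 3.8]{A} the quiver is left unchanged whenever $j'=l$.
We apply (QM1)$'$--(QM3)$'$ also when $j'=l$ and $\na(\beta')=\alpha'$.
Example \ref{ex:correction} shows that this is necessary.
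\end{remark}

\section{Brauer graph algebras}\label{sec:graph}

In terms of half-edges, all these rules become one.

\begin{definition}\label{def:graph}
A \emph{Brauer graph} $G$ consists of a finite set of \emph{half-edges}, an involution $h\mapsto\bar h$ of this set without fixed points, a permutation $\sigma$ of it, and a \emph{multiplicity} $m_v\geq1$ for each cycle $v$ of $\sigma$.
The pairs $[h]=\{h,\bar h\}$ are the \emph{edges}, and the cycles of $\sigma$ are the \emph{vertices}.
We write $v(h)$ for the vertex containing $h$, and $|v|$ for the number of half-edges at $v$.
\end{definition}

\subsection{Flip of Brauer graphs}

Fix a set $E$ of edges.
Call these edges and their half-edges \emph{marked}, and call a vertex \emph{marked} if all its half-edges are.
For an unmarked half-edge $n$, let $n^+$ be the next unmarked half-edge round $v(n)$, possibly $n$ itself.
Let $w_n$ be the longest word of consecutive marked half-edges that immediately precedes $n$; it may be empty.

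\begin{definition}\label{def:flip}
The \emph{flip} $\mu_E^+(G)$ has the same half-edges, edges, vertices and multiplicities as $G$.
The cyclic order at a marked vertex is unchanged, and at any other vertex it changes by
\[
(w_{n_1}\,n_1\;\,w_{n_2}\,n_2\;\cdots\;w_{n_s}\,n_s)
\quad\longmapsto\quad
(n_1\,w_{\bar n_1}\;\,n_2\,w_{\bar n_2}\;\cdots\;n_s\,w_{\bar n_s}).
\]
\end{definition}

So each word $w_n$ slides along the edge $[n]$ and lands just after $\bar n$.
We say that its letters \emph{move}.
The map $n\mapsto n^+$ is the same before and after the flip.

\begin{remark}
Let $E=\{i\}$.
An end of $i$ that is alone at its vertex stays there.
If $i$ is a loop with adjacent ends, it is carried as a whole along the next edge, if there is one.
Any other end of $i$ is detached and then attached at the far end of the next edge, directly after that edge.
This is the flip of \cite[Definition 5.2]{A}: the loop with adjacent ends is its picture (vii), and the other instructions give (i)--(vi).
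For general $E$ we obtain Soto's generalized Kauer move \cite{So1}.
\end{remark}

\subsection{Compatibility with the two mutations}

\begin{definition}\label{def:BGA}
The quiver $\Qt_G$ has the edges of $G$ as its vertices, and an arrow $a_h\colon[h]\to[\sigma h]$ for each half-edge $h$.
A path $a_ha_{\sigma h}\cdots a_{\sigma^{r-1}h}$ with $r\geq1$ is called \emph{straight}.
Put $\ell(h)=m_{v(h)}|v(h)|$.
The straight path is \emph{proper} if $r<\ell(h)$, and it is the \emph{full cycle} $c_h$ if $r=\ell(h)$.
The \emph{Brauer graph algebra} is $A_G=k\Qt_G/I_G$, where $I_G$ is generated by all the elements
\[
a_h\,a_{\overline{\sigma h}}\qquad\text{and}\qquad c_h-c_{\bar h}.
\]
\end{definition}

Note that $c_ha_h=c_{\bar h}a_h=0$ in $A_G$.
The following theorem is proved in Section \ref{sec:proof}.
For a single edge it is \cite[Theorem 5.8]{A}.

\begin{theorem}\label{thm:flip}
For every Brauer graph $G$ and every set $E$ of edges, the Okuyama--Rickard complex of $A_G$ is tilting, and
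$\mu_E^+(A_G)\simeq A_{\mu_E^+(G)}$.
In particular, $A_G$ and $A_{\mu_E^+(G)}$ are derived equivalent.
\end{theorem}

To return to SB quivers, call $a_h$ a \emph{redundant loop} if $\ell(h)=1$.
Suppose that $G$ is connected and that not every arrow is redundant.
Deleting the redundant loops from $\Qt_G$ leaves an SB quiver $(Q_G,\C_G)$, whose cycles and multiplicities come from the vertices of $G$.

Every SB quiver arises in this way.
To see this, add a loop of multiplicity $1$ at each vertex where only one arrow starts.
Then take the arrows as half-edges, put $\sigma=\na$, and pair arrows with the same source.

Moreover $A_{(Q_G,\C_G)}\simeq A_G$.
Indeed, a redundant loop $a_{\bar h}$ is eliminated by the relation $a_{\bar h}=c_h$.
The two zero relations that contain it then take the form $c_\alpha\alpha=0$, and all relations of this form hold in $A_G$.

\begin{proposition}\label{prop:compare}
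For such a graph $G$ and any edge $i$, the SB quiver of $\mu_i^+(G)$ is isomorphic to $\mu_i^+(Q_G,\C_G)$.
\end{proposition}

\begin{proof}
The flip is connected, since each end of $i$ stays in the same component of $G\setminus i$.
For a half-edge $f\notin i$, call the space between $f$ and $f^+$ the \emph{gap after $f$}.
Passages correspond to nonempty gaps, that is, to segments $f\,w_n\,n$ of the cyclic orders with $w_n$ nonempty.
The flip transfers $w_n$ from the gap after $f$ to the gap after $\bar n$.
The quiver is multiplex at $i$ exactly when some $x\in i$ satisfies $\sigma x=n\notin i$ and $\sigma\bar n=\bar x$.

(1) \emph{Non-multiplex case.}
Take a passage $f\,w_n\,n$, and let $x$ be the last letter of $w_n$.
In (QM3) we have $\alpha=a_x$, and $\beta=a_{\bar n}$ unless this is a redundant loop.
By assumption $\sigma\bar n\neq\bar x$.

If $\sigma\bar n=x$, then $f=\bar n$ and the flip leaves the passage in place.
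So do the rules: (QM1) draws nothing, and (QM3)(b) undoes (QM2).

Otherwise the gap after $\bar n$ is empty.
Then $f\neq\bar n$, so $[f]=[n]$ only if $f=n$, that is, only if the passage is a whole cycle.
Since every word either stays or moves to an empty gap, the gap after $f$ becomes empty.
The passage is thus replaced by one arrow, which is a redundant loop exactly when $f=n$ and $m_{v(n)}=1$.
This is (QM1) and (QM2).
Filling the gap after $\bar n$ is (QM3)(a), or (QM3)(c) if $a_{\bar n}$ is redundant.

(2) \emph{Multiplex case.}
Let $\sigma x=n$ and $\sigma\bar n=\bar x$, and put $f=\sigma^{-1}x$ and $g=\sigma\bar x$.
Then $\alpha,\beta,\alpha',\beta'$ are $a_x,a_{\bar n},a_f,a_{\bar x}$, and $\na(\beta')=a_g$.
So Definition \ref{def:QM'} leaves the quiver unchanged exactly when $f=\bar g$.

If $f$ or $g$ lies in $i$, then $g=x$ and $f=\bar x=\bar g$, and the flip fixes the only passage $\bar n\,\bar x\,x\,n$.
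Otherwise the passages are $f\,x\,n$ and $\bar n\,\bar x\,g$.
If $f=\bar g$, the flip just interchanges the names $x$ and $\bar x$.

If $f\neq\bar g$, the gap after $\bar g$ is empty, because also $\bar g\neq\bar n$.
The flip empties the gap after $f$.
Since $f\neq\bar n$, this is (QM1)$'$ and (QM2)$'$, as in (1).
It puts $x$ in place of $\bar x$ after $\bar n$, which keeps $\beta$ and $\beta'$.
Finally it puts $\bar x$ after $\bar g$, which is (QM3)$'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:SB} and \ref{thm:main}]
Write $(Q,\C)=(Q_G,\C_G)$.
Theorem \ref{thm:flip} and Proposition \ref{prop:compare} give
$\mu_i^+(A_{(Q,\C)})\simeq\mu_i^+(A_G)\simeq A_{\mu_i^+(G)}\simeq A_{\mu_i^+(Q,\C)}$.
\end{proof}

\begin{example}\label{ex:correction}
Let $G$ have the two vertices $(\bar n\ \bar x\ g\ x\ n)$ and $(\bar g)$, both of multiplicity $1$, and let $i=[x]$.
Its SB quiver is the single cycle
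\[
j\xrightarrow{\ \beta\ }i\xrightarrow{\ \beta'\ }l\xrightarrow{\ \alpha'\ }i\xrightarrow{\ \alpha\ }j\longrightarrow j .
\]
It is multiplex at $i$ with $j'=l$, so the rule printed in \cite{A} would not change it.
The flip, however, has the vertices $(\bar n\ x\ g\ n)$ and $(\bar g\ \bar x)$.
By Lemma \ref{lem:form}(2) and Theorem \ref{thm:flip},
$\dim A_G=5^2+1^2=26$, whereas $\dim\mu_i^+(A_G)=4^2+2^2=20$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove Theorem \ref{thm:flip}.
Put $A=A_G$, $G'=\mu_E^+(G)$ and $B=\mu_E^+(A)$.
Primed symbols such as $\sigma'$, $a'_h$, $v'(h)$ and $|v|'$ refer to $G'$.

\subsection{Preliminaries}

Let $t_G\colon k\Qt_G\to k$ be the linear form with value $1$ on the full cycles and $0$ on all other paths.
A rotation of a full cycle is a full cycle, so $t_G(pq)=t_G(qp)$.
A path that contains some $a_ha_{\overline{\sigma h}}$, or properly contains a full cycle, is not a full cycle.
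Hence $t_G$ vanishes on $I_G$ and induces a form $t$ on $A$.

On the free abelian group on the vertices of $G$, define a bilinear form by $\langle v,u\rangle=m_v\delta_{vu}$.
Put $\partial P_{[h]}=v(h)+v(\bar h)$, and extend $\partial$ additively to direct sums.

\begin{lemma}\label{lem:form}
\begin{enumerate}[{\rm (1)}]
\item The trivial paths, the proper straight paths and one full cycle at each edge form a basis of $A$.
The pairing $(a,b)\mapsto t(ab)$ is nondegenerate.
Hence every ideal of $k\Qt_G$ contained in $\Ker t_G$ is contained in $I_G$.
\item For direct sums $P,P'$ of modules $P_j$, we have $\dim\Hom_A(P,P')=\langle\partial P,\partial P'\rangle$.
In particular, $\dim A=\sum_vm_v|v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The listed paths span $A$, since $c_ha_h=0$.
For each listed $p$ there is exactly one listed $q$ with $t(pq)\neq0$, namely the one that completes $p$ to a full cycle.
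So their Gram matrix is a permutation matrix, which proves the first two claims.
The image in $A$ of an ideal contained in $\Ker t_G$ is orthogonal to $A$, and so is zero.

(2) Let $j,l$ be edges.
If $h\in j$ and $g\in l$ lie at the same vertex $v$, there are $m_v$ integers $0\leq r<\ell(h)$ with $\sigma^rh=g$.
The resulting pairs $(h,r)$ with $r>0$ index the proper straight paths from $j$ to $l$.
Pairs with $r=0$ occur only for $j=l$; then there are two, and they account for $e_j$ and the full cycle.
Thus $\dim e_jAe_l=\langle\partial P_j,\partial P_l\rangle$.
Finally, $\partial A=\sum_v|v|\,v$.
\end{proof}

Maps between direct sums of modules $P_j$ are matrices over $A$.
For an endomorphism $f$, let $\tr f$ be the sum of the values of $t$ on its diagonal entries.
Then $\tr(fg)=\tr(gf)$ is a nondegenerate pairing between $\Hom_A(P,P')$ and $\Hom_A(P',P)$.

\subsection{The complex and the dimension of \texorpdfstring{$B$}{B}}

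For a letter $h$ of $w_n$, put $\nu(h)=n$, and let $p_h$ be the straight path along $w_n$ from $h$ to $n$.
The module $e_jAeA$ is spanned by the straight paths from $j$ that reach an unmarked edge.
For $j\in E$ it is therefore generated by the paths $p_h$, where $h\in j$ moves.
No generator is superfluous: the basis element $p_h$ is proper and begins with $a_h$, while $p_{\bar h}A$ is spanned by straight paths that begin with $a_{\bar h}$.
Thus
\[
T_j=\Bigl(\ \bigoplus_{h\in j,\ h\text{ moves}}P_{[\nu(h)]}\xrightarrow{\ d=(p_h)\ }P_j\ \Bigr)\qquad(j\in E).
\]
Let $\iota_h$ and $\pi_h$ be the inclusion of, and the projection onto, the summand indexed by $h$.
We write the whole complex $T$ as $d\colon T^0\to T^1$.

\begin{lemma}\label{lem:dim}
The complex $T$ is tilting, and $\dim B=\dim A_{G'}$.
\end{lemma}

\begin{proof}
The spaces $\Hom(T,T[s])$ are the cohomology of
\[
\Hom_A(T^1,T^0)\xrightarrow{\ u\mapsto(ud,\,du)\ }
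\End_A(T^0)\oplus\End_A(T^1)\xrightarrow{\ (f^0,f^1)\mapsto df^0-f^1d\ }
\Hom_A(T^0,T^1).
\]
The module $T^0$ is a sum of summands of $eA$, and $d$ has image $T^1eA$.
So every $g\colon T^0\to T^1$ has the form $df$, and the second map is onto.
If $ud=0$, it follows that $\tr(ug)=0$ for all $g$, whence $u=0$.
So the first map is injective.
The thick subcategory generated by $T$ contains $eA$, hence $T^0$, hence $T^1=(1-e)A$.
Thus $T$ is tilting.

Taking the Euler characteristic and using Lemma \ref{lem:form}(2), we get $\dim B=\langle y,y\rangle$ with $y=\partial T^0-\partial T^1$.
For a moving half-edge $h$ we have $\partial P_{[\nu(h)]}=v(h)+v'(h)$, and for any other half-edge $v(h)=v'(h)$.
Therefore
\begin{align*}
y&=\sum_{n\text{ unmarked}}v(n)+\sum_{h\text{ moves}}\bigl(v(h)+v'(h)\bigr)-\sum_{h\text{ marked}}v(h)\\
&=\sum_{v\text{ unmarked}}|v|'\,v-\sum_{v\text{ marked}}|v|'\,v .
\end{align*}
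Hence $\langle y,y\rangle=\sum_vm_v(|v|')^2=\dim A_{G'}$.
\end{proof}

\subsection{Chain maps and their traces}

For each half-edge $h$ we define a chain map
$b_h=(b_h^0,b_h^1)\colon T_{[\sigma'h]}\to T_{[h]}$.

Let $n$ be unmarked.
Let $q_n$ and $q'_n$ be the straight paths from $n$ to the next occurrence of $n^+$, in $G$ and in $G'$ respectively.
Write $w_{\bar n}=h_1\cdots h_r$.
Then $h_1,\dots,h_r,\bar n$ are consecutive in $G$, and $n,h_1,\dots,h_r,n^+$ are consecutive in $G'$.
So $q'_n=a'_na'_{h_1}\cdots a'_{h_r}$, and the summands indexed by $h_1,\dots,h_r$ are all copies of $P_{[n]}$.
If $r=0$, put $b_n=(q_n,0)$.
If $r\geq1$, put
\[
b_n=(\pi_{h_1},\,0),\qquad
b_{h_s}=(\iota_{h_s}\pi_{h_{s+1}},\,a_{h_s})\quad(1\leq s<r),\qquad
b_{h_r}=(\iota_{h_r}q_n,\,0).
\]
In both cases
\begin{equation}\label{eq:q}
b_n^0\,b_{h_1}^0\cdots b_{h_r}^0=q_n .
\end{equation}
The remaining half-edges lie at marked vertices.
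For each marked vertex $v$, choose $\zeta_v\in k$ with $\zeta_v^{m_v|v|}=-1$, and put
\[
b_h=(0,\,\zeta_va_h)\qquad(h\in v).
\]

Let us check that these are chain maps.
For $b_n$ there is no condition, since the target lies in degree $0$.
For $b_{h_r}$ we have $d\iota_{h_r}q_n=a_{h_r}q_n=0$, because $\sigma h_r=\bar n$ and $q_n$ begins with $a_n$.
In the other two cases $h$ and $g=\sigma h$ are marked, and $a_h$ kills the component $p_{\bar g}$ of $d$, if it is present.
So on $T^0_{[g]}$ we get $a_hd=a_hp_g\pi_g=p_h\pi_g=d\iota_h\pi_g$ if $h$ moves, and $a_hd=0$ if $v(h)$ is marked, as required.

Sending $e_j$ to the identity of $T_j$ and $a'_h$ to $b_h$ defines an algebra homomorphism $\varphi$ from $k\Qt_{G'}$ to the chain endomorphisms of $T$.
For such an endomorphism put
\[
\tau(f)=\tr f^0-\tr f^1 .
\]
Then $\tau(fg)=\tau(gf)$.
Also $\tau$ vanishes on the null-homotopic maps $(ud,du)$.

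\begin{lemma}\label{lem:trace}
We have $\tau\circ\varphi=t_{G'}$.
\end{lemma}

\begin{proof}
Both sides vanish on paths that are not closed, and both are invariant under rotation of closed paths.
Let $p$ be a closed path in $\Qt_{G'}$.

(1) \emph{Suppose that $p$ visits an unmarked edge $j$.}
Rotate $p$ so that it starts at $j$.
Since $T_j$ lies in degree $0$, we have $\tau\varphi(p)=t(\varphi(p)^0)$.

Assume first that $p$ contains $a'_ha'_{\bar g}$, where $g=\sigma'h$ is marked.
Then $t_{G'}(p)=0$.
The map $b_h^0$ is zero or has the right-hand factor $\pi_g$, and $b_{\bar g}^0$ is zero or has the left-hand factor $\iota_{\bar g}$.
As $\pi_g\iota_{\bar g}=0$, we also get $\varphi(p)^0=0$.

Otherwise $p$ goes straight on at every marked edge.
Then $p=q'_{n_1}\cdots q'_{n_s}$ for some $s\geq0$, and $\varphi(p)^0=q_{n_1}\cdots q_{n_s}$ by \eqref{eq:q}.
Each of these two paths is a full cycle exactly when $s>0$, $n_{z+1}=n_z^+$ for all $z<s$, and $s$ is $m_v$ times the number of unmarked half-edges at $v=v(n_1)$.
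Hence $t(\varphi(p)^0)=t_{G'}(p)$.

(2) \emph{Suppose that $p$ visits only marked edges.}
For each arrow $a'_h$ of $p$, both $h$ and $\sigma'h$ are marked, and so $\sigma'h=\sigma h$.
Dropping the primes therefore turns $p$ into a path $\tilde p$ of $\Qt_G$, and $\varphi(p)^1=\lambda\tilde p$ for a scalar $\lambda$.
The entries of $\varphi(p)^0$ are zero or trivial paths, so $\tr\varphi(p)^0=0$.

In either graph, a full cycle that visits only marked edges runs round a marked vertex $v$, where $G$ and $G'$ agree.
So $p$ is a full cycle exactly when $\tilde p$ is, and in that case $\lambda=\zeta_v^{m_v|v|}=-1$.
Hence $\tau\varphi(p)=-\lambda\,t(\tilde p)=t_{G'}(p)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
Let $K$ be the kernel of the homomorphism $k\Qt_{G'}\to B$ induced by $\varphi$.
Since $\tau$ vanishes on null-homotopic maps, Lemma \ref{lem:trace} gives $K\subseteq\Ker t_{G'}$.
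So $K\subseteq I_{G'}$ by Lemma \ref{lem:form}(1), applied to $G'$.
With Lemma \ref{lem:dim} we obtain
\[
\dim A_{G'}\leq\dim k\Qt_{G'}/K\leq\dim B=\dim A_{G'} .
\]
Equality holds throughout.
Thus $K=I_{G'}$ and the homomorphism is onto, so $A_{G'}\simeq B$.
The derived equivalence follows because $T$ is tilting.
\end{proof}

\begin{thebibliography}{AoZ}

\bibitem[A]{A} T. Aihara, \emph{Derived equivalences between symmetric special biserial algebras}, J. Pure Appl. Algebra 219 (2015), 1800--1825. Statements and numbers are quoted from arXiv:1312.0328.

\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem[An1]{An1} M. Antipov, \emph{Grothendieck group of the stable category of symmetric special biserial algebra}, Zap. Nauchn. Sem. POMI 321 (2005), 5--12.

\bibitem[An2]{An2} M. Antipov, \emph{Derived equivalence of symmetric special biserial algebras}, J. Math. Sci. 147 (2007), 6981--6994.

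\bibitem[AZ]{AZ} M. Antipov and A. Zvonareva, \emph{Brauer graph algebras are closed under derived equivalence}, Math. Z. 301 (2022), 1963--1981.

\bibitem[AoZ]{AoZ} T. Aoki and Y. Zhang, \emph{Mutation of Brauer configuration algebras}, arXiv:2403.14134.

\bibitem[E]{E} F. Eisele, \emph{$p$-adic lifting problems and derived equivalences}, arXiv:1102.1674.

\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[K]{K} M. Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. 229 (1998), 201--213.

\bibitem[O]{O} T. Okuyama, \emph{Some examples of derived equivalent blocks of finite groups}, unpublished manuscript.

\bibitem[OZ]{OZ} S. Opper and A. Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. 402 (2022), 108341.

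\bibitem[P]{P} Z. Pogorza{\l}y, \emph{Algebras stably equivalent to selfinjective special biserial algebras}, Comm. Algebra 22 (1994), 1127--1160.

\bibitem[Re]{Re} C. Reutenauer, \emph{S\'eries formelles et alg\`ebres syntactiques}, J. Algebra 66 (1980), 448--483.

\bibitem[R1]{R1} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989), 436--456.

\bibitem[R2]{R2} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem[Ro]{Ro} K. W. Roggenkamp, \emph{Biserial algebras and graphs}, CMS Conf. Proc. 24 (1998), 481--496.

\bibitem[Sc]{Sc} S. Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra 444 (2015), 183--200.

\bibitem[So1]{So1} V. Soto, \emph{Generalized Kauer moves and derived equivalences of Brauer graph algebras}, J. Algebra 657 (2024), 514--548.

\bibitem[So2]{So2} V. Soto, \emph{Tilting mutations as generalized Kauer moves for (skew) Brauer graph algebras with multiplicity}, arXiv:2406.10634.

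\bibitem[Z]{Z} A. Zvonareva, \emph{Derived equivalences of Brauer graph algebras}, arXiv:2405.05602.

\end{thebibliography}

\end{document}
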